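# Counting simple permutations by telescoping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albert, Atkinson and Klazar proved that the number of simple permutations of length $n$ is $e^{-2}n!\,\bigl(1-\frac4n+\frac2{n(n-1)}+O(n^{-3})\bigr)$. We give a short proof from the definitions. A telescoping sum gives the expansion up to a constant factor, and a count with only positive terms identifies the constant. The same recurrence gives Borinsky's expansion to all orders.

## 1. Introduction

A *block* of a permutation of $[n]=\{1,\dots,n\}$ is a nonempty interval of positions whose image is an interval. It is *proper* if it is not $[n]$. A permutation is *simple* if all its proper blocks are singletons. Let $s_n$ be the number of simple permutations of length $n$. The sequence begins $1,2,0,2,6,46,\dots$.

**Theorem 1** (Albert, Atkinson and Klazar [2]).
$$s_n=\frac{n!}{e^2}\left(1-\frac4n+\frac{2}{n(n-1)}+O(n^{-3})\right).$$

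### Previous work

The leading term follows from the Poisson limit law for blocks of length two, due to Wolfowitz [12] and Kaplansky [8]; see Corteel, Louchard and Pemantle [7] and Brignall's survey [6]. It also follows from Bender and Richmond's asymptotic form of Lagrange inversion [4]. I know of two proofs of the full statement.

- The original proof [2] applies inclusion–exclusion to permutations with marked minimal blocks. It expands a double sum whose length grows with $n$, imports Kaplansky's second-order expansion, and then corrects for blocks of lengths $n-1$ and $n-2$.
- Borinsky [5] obtained the expansion to all orders, which is the strongest result I know. He develops a calculus of factorially divergent series, with rules for products, for composition with analytic functions, and for general composition and inversion. He then applies it to the generating function identity of [2].

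### What is new

The theorems in this paper are known. The contribution is the proof of Theorem 1, which is complete in Section 2.

Both earlier proofs compute the constant $e^{-2}$ together with the correction terms. This requires expanding, with uniform error bounds, a sum that tends to an exponential series. We separate the two tasks.

1. With $p_n=s_n/n!$, a recurrence gives $p_n-p_{n-1}=O(n^{-2})$. Telescoping three times gives the whole expansion in terms of the unknown limit $\lambda=\lim p_n$.
2. Almost every permutation arises from a simple one by doubling some entries. Since $\lambda$ is already known to exist, counting these to first order gives $\lambda e^2=1$.

The proof uses no inclusion–exclusion, Poisson approximation or Lagrange inversion, and it quotes no asymptotic theorem.

Sections 3 and 4 are supplements. Section 3 derives Borinsky's formula without his composition and inversion theorems. Section 4 recovers the remaining results of [2] on $s_n$, with shorter proofs of the congruences.

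Several ingredients are borrowed, and all of them are reproved here. The decomposition and the differential equation in Step 1 come from [1, 2]; in [2] the equation is used only to prove non-P-recursiveness. Estimate (1) is standard [3, 5], as is the union bound in Step 3 [6, 7]. Stein and Everett [11] used a quadratic recurrence for the asymptotics of connected chord diagrams.

## 2. Proof of Theorem 1

Write $(n)_k=n(n-1)\cdots(n-k+1)$. We need one estimate: for fixed $r\ge1$,
$$\sum_{k=r}^{N-r}k!\,(N-k)!=O\bigl((N-r)!\bigr).\tag{1}$$
Indeed, the two end terms equal $r!\,(N-r)!$, and each of the fewer than $N$ others is at most $(r+1)!\,(N-r-1)!$.

### Step 1. A recurrence

The *inflation* $\sigma[\alpha_1,\dots,\alpha_k]$ is obtained by replacing the $i$th entry of $\sigma$ with a block whose entries are ordered like the nonempty permutation $\alpha_i$. These blocks are its *parts*. Inflations of $12$ are *sums*, and inflations of $21$ are *skew sums*.

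**Lemma 2.** *Every permutation $\pi$ of length $n\ge2$ is exactly one of the following: a sum, a skew sum, or an inflation of a simple permutation of length at least $4$. In the last case the representation is unique.*

*Proof.* Sums have $\pi(1)<\pi(n)$ and skew sums have $\pi(1)>\pi(n)$, so $\pi$ is not both. Suppose it is neither. If two distinct maximal proper blocks met, their union would be a block, hence $[n]$. One of them would then be an initial interval mapped onto an initial or final interval, making $\pi$ a sum or a skew sum. So the maximal proper blocks partition $[n]$. They exhibit $\pi$ as an inflation of some $\sigma$, which is simple by maximality. Its length is not $2$, by assumption, and not $3$, since $s_3=0$.

Conversely, let $\pi$ be an inflation of a simple $\sigma$ of length at least $4$, and let a block $B$ meet two parts. The parts that $B$ meets form a block of $\sigma$, so $B$ meets all parts. It therefore contains every part that is neither leftmost nor rightmost, and every part that is neither lowest nor highest. No entry of $\sigma$ is extreme in both senses, since the other entries would then form a block. Hence $B=[n]$.

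Thus the parts are exactly the maximal proper blocks, which gives uniqueness. It also shows that two proper blocks cannot cover $[n]$, so $\pi$ is not a sum or a skew sum. ∎

Let $F(x)=\sum_{n\ge1}n!\,x^n$ and $S(x)=\sum_{n\ge4}s_nx^n$. Let $P$ be the generating function of sums, and by symmetry of skew sums. A sum is uniquely $12[\alpha,\beta]$ with $\alpha$ not a sum: take $\alpha$ as short as possible. So $P=(F-P)F$, that is, $P=F^2/(1+F)$. Lemma 2 says that $F=x+2P+S(F)$. In other words, the compositional inverse of $F$ is
$$C(x)=\sum_{n\ge1}c_nx^n:=x-\frac{2x^2}{1+x}-S(x).\tag{2}$$
In particular, $c_n=-s_n+O(1)$ and $c_n=O(n!)$.

Since $n\cdot n!=(n+1)!-n!$, we have $x^2F'=(1-x)F-x$. Substitute $C$ for $x$, and use $F(C)=x$ and $F'(C)=1/C'$. This gives
$$xC'=C^2+(1+x)CC'.\tag{3}$$
Let $q_n=\frac12\sum_{k=1}^{n-1}c_kc_{n-k}$ be the coefficient of $x^n$ in $C^2/2$. Then (3) reads
$$nc_n=(n+1)q_{n+1}+(n+2)q_n.\tag{4}$$
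Starting from $c_1=1$, this gives $c_2=-2$, $c_3=2$ and $c_4=c_5=-4$.

### Step 2. The expansion, up to a constant

Fix $r\ge1$. By (1) and $c_n=O(n!)$, the middle of the convolution is negligible:
$$q_n=\sum_{j=1}^{r}c_jc_{n-j}+O\bigl((n-r-1)!\bigr).\tag{5}$$
Insert (5) into (4), using it with $r+1$ in place of $r$ for $q_{n+1}$. Solve for $c_n$, and replace each $c_{n-j}$, for $0\le j\le r$, by $-s_{n-j}+O(1)$. The result is
$$s_n=\sum_{j=1}^{r}w_j\,s_{n-j}+O\bigl((n-r)!\bigr),\qquad w_j=-(n+1)c_{j+1}-(n+2)c_j.\tag{6}$$
For $r=4$ this says
$$s_n=ns_{n-1}+2s_{n-2}+2ns_{n-3}+(8n+12)s_{n-4}+O\bigl((n-4)!\bigr).$$
Divide by $n!$, put $p_n=s_n/n!\in[0,1]$, and write $2n=2(n-2)+4$:
$$p_n-p_{n-1}=\frac{2(p_{n-2}+p_{n-3})}{(n)_2}+\frac{4p_{n-3}+8p_{n-4}}{(n)_3}+O(n^{-4}).\tag{7}$$

We use (7) three times, together with the telescoping sum
$$\sum_{m>n}\frac1{(m)_k}=\frac1{(k-1)\,(n)_{k-1}}\qquad(k\ge2).$$

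First, the right side of (7) is $O(n^{-2})$. So $p_n$ converges to some $\lambda$, and $\lambda-p_n=\sum_{m>n}(p_m-p_{m-1})=O(n^{-1})$.

Second, the right side is therefore $4\lambda/(n)_2+O(n^{-3})$. Summing gives $p_n=\lambda(1-4/n)+O(n^{-2})$.

Third, the right side is therefore
$$\frac{4\lambda}{(n)_2}+\frac{-16\lambda+12\lambda}{(n)_3}+O(n^{-4}).$$
Summing gives
$$p_n=\lambda\left(1-\frac4n+\frac2{n(n-1)}+O(n^{-3})\right),\tag{8}$$
provided $\lambda\neq0$. It remains to show that $\lambda=e^{-2}$.

### Step 3. The constant

Let $n\ge7$. For $0\le j\le n/2$, take a simple permutation of length $n-j\ge4$ and inflate $j$ of its entries, each to $12$ or $21$. By Lemma 2 this produces
$$t_n=\sum_{0\le j\le n/2}2^j\binom{n-j}{j}s_{n-j}$$
distinct permutations of length $n$. By the same lemma, every other permutation of length $n$ has a block of some length $k$ with $3\le k\le n-1$.

A permutation with a block of length $k$ arises from a permutation of length $n-k+1$ by inflating one entry. So there are at most $(n-k+1)!\,(n-k+1)\,k!\le k!\,(n+2-k)!$ of them. Estimate (1), with $N=n+2$ and $r=3$, now gives $n!-t_n=O((n-1)!)$. Hence
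$$\frac{t_n}{n!}=\sum_{0\le j\le n/2}\frac{2^j}{j!}\cdot\frac{(n-j)_j}{(n)_j}\,p_{n-j}\;\longrightarrow\;1.$$
The $j$th term lies between $0$ and $2^j/j!$, and it tends to $\lambda2^j/j!$. By dominated convergence, $\lambda e^2=1$. With (8), this proves Theorem 1. ∎

## 3. All orders

Following Borinsky [5], we record an expansion as a series. For a formal Laurent series $A=\sum_ka_kx^k$, write $f_n\approx A$ if
$$f_n=\sum_{k<R}a_k\,(n-k)!+O\bigl((n-R)!\bigr)\quad\text{for every fixed }R.$$
A sequence has at most one such series. Note that $1/x-1/C=-2-2x-4x^2-\cdots$ is a power series, so its exponential is defined.

**Theorem 3** (Borinsky [5]).
$$s_n\approx\frac{xC'}{C}\exp\left(\frac1x-\frac1C\right)=e^{-2}\left(1-4x+2x^2-\frac{40}3x^3-\cdots\right).$$

*Proof.* Dividing (6) by $n!$ gives
$$p_n-p_{n-1}=\sum_{j=2}^r\frac{w_j}{(n)_j}\,p_{n-j}+O(n^{-r}).$$
Each coefficient $w_j/(n)_j$ is a rational function of $n$ and is $O(n^{-2})$.

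Suppose that $p_n$ is a polynomial in $1/n$ up to $O(n^{-R})$, which is true for $R=0$. Taking $r=R+2$, we see that $p_n-p_{n-1}$ is a linear combination of the $1/(n)_k$ with $2\le k\le R+1$, up to $O(n^{-R-2})$. Telescoping expresses $p_n$ as a linear combination of the $1/(n)_k$ with $0\le k\le R$, up to $O(n^{-R-1})$. By induction, $s_n\approx A$ for some power series $A$, and $A(0)=e^{-2}$ by Step 3.

To find $A$, note that $f_n\approx G$ implies
$$f_{n-j}\approx x^jG\quad(j\in\mathbb Z),\qquad nf_n\approx xG'+\left(\frac1x-1\right)G.$$
The second rule holds because $n\,(n-k)!=(n-k+1)!+(k-1)(n-k)!$. We have $c_n\approx-A$, and so $q_n\approx-CA$ by (5).

Write (4) as $n(c_n-q_{n+1}-q_n)=q_{n+1}+2q_n$, and put $H=A\,(1-C/x-C)$. By (3), $H=AC^2/(xC')$. The two rules give
$$xH'+\left(\frac1x-1\right)H=\left(\frac1x+2\right)CA=(1+2x)\frac{C'}{C}H.$$
Therefore
$$\frac{H'}{H}=\frac{C'}C-\frac1{x^2}+\left(\frac1x+\frac{1+x}{x}\cdot\frac{C'}{C}\right)=\frac{C'}C-\frac1{x^2}+\frac{C'}{C^2},$$
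where the last step is (3) divided by $xC^2$. So $H$ and $C\exp(1/x-1/C)$ have the same logarithmic derivative. Both begin with $e^{-2}x$, so they are equal. Finally, $A=xC'H/C^2$. ∎

## 4. The other results of Albert, Atkinson and Klazar

The structure theorem and the generating function identity of [2] were proved in Step 1. By (2), $s_n=-c_n-2(-1)^n$ for $n\ge3$, so congruences for $c_n$ give congruences for $s_n$. In [2] they are extracted from the Lagrange inversion formula. It is quicker to reduce $F$ first and invert afterwards.

**Theorem 4** ([2]). *Let $n\ge1$ and $m=\lfloor n/2\rfloor$.*

*(a) $c_n\equiv\frac1n\binom{2n-2}{n-1}\pmod 3$.*

*(b) $2^m$ divides $c_n$, and $c_n/2^m\equiv\binom{3m}{m}\pmod2$.*

*Proof.* (a) Modulo $3$ we have $F\equiv x-x^2$, so $C\equiv x+C^2$. This is the Catalan recurrence.

(b) Let $\rho=\sqrt2$. The series $\tilde F(x)=\rho F(x/\rho)$ and $\tilde C(x)=\rho C(x/\rho)$ are mutually inverse. For $k\ge4$, $k!$ is divisible by $2^{\lfloor k/2\rfloor+1}$. Hence $\tilde F$ has coefficients in $\mathbb Z[\rho]$, and
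$$\tilde F\equiv x+\rho x^2+x^3\pmod 2.$$
Its linear coefficient is $1$, so its inverse $\tilde C$ also has coefficients in $\mathbb Z[\rho]$. Now $\tilde C=U+\rho V$, where
$$U=\sum_{m\ge0}\frac{c_{2m+1}}{2^m}x^{2m+1},\qquad V=\sum_{m\ge1}\frac{c_{2m}}{2^m}x^{2m}.$$
So $U$ and $V$ have integer coefficients, which proves the divisibility.

Modulo $2$ we have $\tilde C^2\equiv U^2$, and so
$$x=\tilde F(\tilde C)\equiv(U+U^3)+\rho\,(V+U^2+U^2V).$$
Thus $U(1+U^2)\equiv x$ and $(1+V)(1+U^2)\equiv1$. It follows that $1+V\equiv U/x$, so $c_{2m}/2^m$ and $c_{2m+1}/2^m$ have the same parity for $m\ge1$. Also $U\equiv x+U^3$. This is the equation for ternary trees, whose classical solution is $\sum_m\frac1{2m+1}\binom{3m}mx^{2m+1}$. Since $2m+1$ is odd, (b) follows. ∎

By Kummer's theorem, $\binom{3m}m$ is odd exactly when adding $m$ and $2m$ in binary produces no carry. So $c_n/2^m$ is odd exactly when the binary expansion of $m$ has no two adjacent ones, as stated in [2].

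For completeness we include the last result of [2]. The argument is Klazar's [9], specialised to this case, and I claim no novelty for it. A sequence is *P-recursive* if it satisfies a linear recurrence with polynomial coefficients. This holds exactly when its generating function is *D-finite*, meaning that the function and its derivatives are linearly dependent over $\mathbb C(x)$. The D-finite series form a ring containing the polynomials [10, §6.4]. We also use the classical fact that algebraic power series converge near $0$.

**Theorem 5** ([2]). *The sequences $(s_n)$ and $(c_n)$ are not P-recursive. Neither is the sequence counting permutations that are not sums.*

*Proof.* Put $\theta=x-(1+x)C=x^2+(1+x)S$. This series diverges by Theorem 1, so it is transcendental over $\mathbb C(x)$. Equation (3) becomes
$$\theta'=\frac{1+2x}{1+x}-\frac{x^2}{1+x}\,\theta^{-1}.$$
By induction, $\theta^{(k)}$ is a Laurent polynomial in $\theta$ over $\mathbb C(x)$ with lowest exponent exactly $1-2k$. So $\theta,\theta',\theta'',\dots$ are linearly independent. Thus $\theta$ is not D-finite, and hence neither is $C$ nor $S$.

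The permutations that are not sums are counted by $I=F/(1+F)$. This series diverges because $F$ does, and it satisfies $x^2I'=(1-I)(I-x)$. So $I^{(k)}$ is a polynomial in $I$ of degree exactly $k+1$, and the same argument applies. ∎

## References

1. M. H. Albert and M. D. Atkinson, Simple permutations and pattern restricted permutations, *Discrete Math.* 300 (2005), 1–15.
2. M. H. Albert, M. D. Atkinson and M. Klazar, The enumeration of simple permutations, *J. Integer Seq.* 6 (2003), Article 03.4.4; arXiv:math/0304213.
3. E. A. Bender, An asymptotic expansion for the coefficients of some formal power series, *J. London Math. Soc. (2)* 9 (1975), 451–458.
4. E. A. Bender and L. B. Richmond, An asymptotic expansion for the coefficients of some power series II: Lagrange inversion, *Discrete Math.* 50 (1984), 135–141.
5. M. Borinsky, Generating asymptotics for factorially divergent sequences, *Electron. J. Combin.* 25(4) (2018), #P4.1; arXiv:1603.01236.
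6. R. Brignall, A survey of simple permutations, in *Permutation Patterns*, London Math. Soc. Lecture Note Ser. 376, Cambridge University Press, 2010, 41–66; arXiv:0801.0963.
7. S. Corteel, G. Louchard and R. Pemantle, Common intervals of permutations, in *Mathematics and Computer Science III*, Birkhäuser, 2004, 3–14.
8. I. Kaplansky, The asymptotic distribution of runs of consecutive elements, *Ann. Math. Statist.* 16 (1945), 200–203.
9. M. Klazar, Non-P-recursiveness of numbers of matchings or linear chord diagrams with many crossings, *Adv. Appl. Math.* 30 (2003), 126–136.
10. R. P. Stanley, *Enumerative Combinatorics*, Vol. 2, Cambridge University Press, 1999.
11. P. R. Stein and C. J. Everett, On a class of linked diagrams II: Asymptotics, *Discrete Math.* 21 (1978), 309–318.
12. J. Wolfowitz, Note on runs of consecutive elements, *Ann. Math. Statist.* 15 (1944), 97–98.
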